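# Marcinkiewicz-Zygmund Inequalities for Geodesic Cycles on the Sphere: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehler, Gröchenig, and Karner showed that the $L^p$-norms of polynomials of degree $t$ on the $d$-sphere are equivalent to their $L^p$-norms along a geodesic cycle of length $O(t^{d-1})$. We derive their theorem, with sharper and explicit constants, from Bernstein's inequality on the circle.

## 1. Introduction

A geodesic cycle on the sphere $\mathbb S^d=\{x\in\mathbb R^{d+1}:\|x\|=1\}$ is a closed path made of finitely many arcs of great circles. Such paths model a moving sensor, and one wants a short path that still carries stable information about all polynomials of a given degree. Exact integration along the path leads to the $t$-design curves of [5]. Equivalence of $L^p$-norms leads to Marcinkiewicz-Zygmund inequalities.

This note gives a short proof of the main theorem of Ehler, Gröchenig, and Karner [7]. Its basic form is the following.

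**Theorem 1.1.** *Let $d\ge2$. There is a constant $C_d$ such that every degree $t\in\mathbb N$ admits a geodesic cycle $\gamma^{(t)}$ in $\mathbb S^d$ for which*

*(i) all polynomials $f$ of degree at most $t$ and all $p\in[1,\infty]$ satisfy*
$$\tfrac12\|f\|_{L^p(\mathbb S^d)}\le\|f\|_{L^p(\gamma^{(t)})}\le\tfrac32\|f\|_{L^p(\mathbb S^d)},$$

*(ii) $\ell(\gamma^{(t)})\le C_d\,t^{d-1}$.*

The order $t^{d-1}$ cannot be lowered [6, Thm. 5.1]. The full version of the theorem, with an accuracy parameter $\varepsilon$, is Theorem 3.1 below.

We know of two earlier proofs. The original one [7] imports two substantial results. The first is the Marcinkiewicz-Zygmund inequality for scattered points [8, 11], which is proved in [8] by kernel estimates and Riesz-Thorin interpolation. The second is the existence of equal-area partitions whose patches have small diameter and contain large caps [1, 9]. The proof then bounds the kissing numbers of the patches, follows an Euler cycle in their adjacency graph, and estimates two kinds of arcs separately.

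The second proof is part of Ehler's construction of design curves of optimal order [4, Prop. 6.1]. It combines equal-area partitions, detours of prescribed length, and oscillation estimates on manifolds. It also yields curves without self-intersections on every closed, connected Riemannian manifold, which we do not attempt here.

Our proof needs no sampling theorem for points, no kernel estimates on the sphere, no equal-area partition, and no counting of neighbors. It has three steps.

(i) The oscillation of a polynomial on small caps is controlled by its angular derivatives and their oscillations. These derivatives lie in the same polynomial space. Hence the best constant $\kappa$ in the oscillation estimate satisfies $\kappa\le\frac\varepsilon2(1+\kappa)$, and so $\kappa\le\varepsilon$.

(ii) We pick points one at a time, each at distance exactly $\delta$ from the set of its predecessors. This single rule gives separation, covering, and connectedness. The cycle runs back and forth on the arc that attaches each point, for a length proportional to the area of the point's Voronoi cell.

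(iii) The norm of $f$ along this cycle equals the norm of a step function on the sphere, and the step function differs from $f$ by at most the oscillation. One triangle inequality gives both bounds.

Several ingredients have precedents. Oscillation functions are a standard tool in sampling theory [10], and oscillation estimates for spherical polynomials are known, see Dai [2]. Thus our contribution in (i) is the short proof with its explicit constant. Bernstein's inequality for angular derivatives is also known [3, 12], and absorbing a gradient term is familiar from Peetre's maximal inequality [13, Sec. 1.3]. Walking around a tree is a classical way to produce a closed tour. Prescribing the length of a curve cell by cell, and comparing with the surface measure through oscillations, is the method of Ehler [4]. The use of the mean value theorem in (iii) comes from [7].

### Outline

Section 2 fixes the notation and records two classical facts. Section 3 states and proves the full theorem and then deduces Theorem 1.1.

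## 2. Geodesic Cycles and Polynomials

Throughout, $d\ge2$ and $t\in\mathbb N=\{1,2,\dots\}$. We write $\Pi_t$ for the real polynomials on $\mathbb R^{d+1}$ of degree at most $t$. The surface measure $|\cdot|$ is normalized by $|\mathbb S^d|=1$, and $\|f\|_p=\|f\|_{L^p(\mathbb S^d)}$ refers to this measure. The distance is $\operatorname{dist}(x,y)=\arccos\langle x,y\rangle$, and $B(x,r)=\{y\in\mathbb S^d:\operatorname{dist}(x,y)<r\}$ is the open cap.

### 2.1 Geodesic cycles

Take control points $v_1,\dots,v_m,v_{m+1}=v_1$ in $\mathbb S^d$ such that consecutive points are neither equal nor antipodal. Joining them by shortest arcs gives a *geodesic cycle* $\gamma$. As in [7, Sec. 2.2], control points and arcs may be repeated. The length $\ell(\gamma)$ and the arc length integral $\int_\gamma$ count arcs with multiplicity. For continuous $f$ we put
$$\|f\|_{L^p(\gamma)}=\Big(\frac1{\ell(\gamma)}\int_\gamma|f|^p\Big)^{1/p}\quad(1\le p<\infty),\qquad \|f\|_{L^\infty(\gamma)}=\max_\gamma|f|.$$

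Two cycles with a common control point can be *merged*: follow the first to that point, run once through the second, and then finish the first. The result is a geodesic cycle whose arcs and control points are those of both cycles.

### 2.2 Two classical facts

The first fact is a lower bound for the area of caps,
$$|B(x,r)|=\frac{\int_0^r\sin^{d-1}u\,du}{\int_0^\pi\sin^{d-1}u\,du}\ge\Big(\frac r\pi\Big)^d,\qquad 0<r\le\pi.\tag{1}$$
To see it, put $\lambda=r/\pi$ and write the numerator as $\lambda\int_0^\pi\sin^{d-1}(\lambda u)\,du$. Concavity of the sine on $[0,\pi]$ gives $\sin(\lambda u)\ge\lambda\sin u$.

The second is Bernstein's inequality [14, Ch. X, §3]: every trigonometric polynomial $T$ of degree at most $t$ satisfies
$$\int_0^{2\pi}|T'(\theta)|^p\,d\theta\le t^p\int_0^{2\pi}|T(\theta)|^p\,d\theta,\qquad1\le p<\infty.\tag{2}$$

**Remark 2.1.** Inequality (2) is the only result we quote. The version with $(2t)^p$ in place of $t^p$ would suffice, at the cost of a factor $2^{d-1}$ in the length, and it has the following short proof due to F. Riesz. The Fejér kernel $F(\theta)=\sum_{|k|<t}(1-|k|/t)e^{ik\theta}$ is nonnegative and has mean $1$. The function $K(\theta)=-2t\sin(t\theta)F(\theta)$ has Fourier coefficients $\hat K(k)=ik$ for $|k|\le t$, so $T'=K*T$. Since $|K|$ has mean at most $2t$, Minkowski's inequality gives the claim.

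## 3. Marcinkiewicz-Zygmund Inequalities

### 3.1 Existence of Marcinkiewicz-Zygmund cycles

**Theorem 3.1.** *Let $d\ge2$ and $\varepsilon\in(0,1)$. Every degree $t\in\mathbb N$ admits a geodesic cycle $\gamma=\gamma^{(t)}_{d,\varepsilon}$ in $\mathbb S^d$ for which*

*(i) all $f\in\Pi_t$ and all $p\in[1,\infty]$ satisfy*
$$(1-\varepsilon)\|f\|_{L^p(\mathbb S^d)}\le\|f\|_{L^p(\gamma)}\le(1+\varepsilon)\|f\|_{L^p(\mathbb S^d)},\tag{3}$$

*(ii) $\ell(\gamma)=C_{d,\varepsilon}\,t^{d-1}$, where $C_{d,\varepsilon}=4\pi\big(4\pi d(d+1)/\varepsilon\big)^{d-1}$.*

In [7, Thm. 4.2], the two factors in (3) are $A_d^{1/p}(1-\varepsilon)$ and $B_d^{1/p}(1+\varepsilon)$ for some constants $0<A_d\le B_d$. Theorem 3.1 is that statement with $A_d=B_d=1$ and an explicit $C_{d,\varepsilon}$.

*Strategy:* For the rest of the paper we fix
$$\delta=\frac{\varepsilon}{2d(d+1)t},\qquad L=2\delta\Big(\frac{2\pi}{\delta}\Big)^d=C_{d,\varepsilon}\,t^{d-1}.\tag{4}$$
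We first show that polynomials in $\Pi_t$ vary little, in the $L^p$-sense, over distances below $2\delta$. We then divide the sphere into cells of radius at most $\delta$ and build a cycle of length $L$ that distributes its length according to the areas of the cells.

### 3.2 Oscillation

For a continuous function $f$ on $\mathbb S^d$, define
$$\operatorname{osc}f(x)=\sup_{y\in B(x,2\delta)}|f(y)-f(x)|.$$
This function is lower semicontinuous, hence measurable.

**Lemma 3.2.** *If $f\in\Pi_t$ and $1\le p<\infty$, then $\|\operatorname{osc}f\|_p\le\varepsilon\|f\|_p$.*

*Proof.* Consider the $d(d+1)/2$ angular derivatives
$$D_{ab}f(z)=z_a\,\partial_bf(z)-z_b\,\partial_af(z),\qquad1\le a<b\le d+1.$$
Each of them maps $\Pi_t$ into itself. Let $Q_\theta$ be the rotation by the angle $\theta$ in the $(z_a,z_b)$-plane. For $f\in\Pi_t$ and $x\in\mathbb S^d$, the function $\theta\mapsto f(Q_\theta x)$ is a trigonometric polynomial of degree at most $t$ with derivative $(D_{ab}f)(Q_\theta x)$. We apply (2) to it and integrate over $x$. Since rotations preserve the surface measure, we obtain
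$$\|D_{ab}f\|_p\le t\|f\|_p.\tag{5}$$

For $z\in\mathbb S^d$, Lagrange's identity reads
$$\sum_{a<b}|D_{ab}f(z)|^2=\|\nabla f(z)\|^2-\langle z,\nabla f(z)\rangle^2,$$
and the right-hand side is the squared length of the tangential gradient. The derivative of $f$ at $z$ in any unit tangent direction is therefore at most $\sum_{a<b}|D_{ab}f(z)|$ in absolute value.

If $y\in B(x,2\delta)$, the shortest arc from $x$ to $y$ has length less than $2\delta$ and stays in $B(x,2\delta)$. Every point $z$ of this arc satisfies $|D_{ab}f(z)|\le|D_{ab}f(x)|+\operatorname{osc}(D_{ab}f)(x)$. Integration along the arc gives
$$\operatorname{osc}f(x)\le2\delta\sum_{a<b}\Big(|D_{ab}f(x)|+\operatorname{osc}(D_{ab}f)(x)\Big).\tag{6}$$

Now let $\kappa$ be the smallest constant such that $\|\operatorname{osc}f\|_p\le\kappa\|f\|_p$ for all $f\in\Pi_t$. It is finite, because $\operatorname{osc}f\le2\|f\|_\infty$ and all norms on the finite-dimensional space $\Pi_t|_{\mathbb S^d}$ are equivalent. We take norms in (6), apply the definition of $\kappa$ to $D_{ab}f\in\Pi_t$, and use (5) and (4):
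$$\|\operatorname{osc}f\|_p\le2\delta(1+\kappa)\sum_{a<b}\|D_{ab}f\|_p\le\delta\,d(d+1)\,t\,(1+\kappa)\|f\|_p=\frac\varepsilon2(1+\kappa)\|f\|_p.$$
By minimality, $\kappa\le\frac\varepsilon2(1+\kappa)\le\frac\varepsilon2+\frac\kappa2$. Hence $\kappa\le\varepsilon$. $\square$

### 3.3 Construction of the partition and the cycle

**Lemma 3.3.** *There are a partition of $\mathbb S^d$ into Borel sets $R_1,\dots,R_n$ and geodesic cycles $\gamma_1,\dots,\gamma_n$ such that*

*(a) $\ell(\gamma_j)=L\,|R_j|$ for every $j$,*

*(b) $\operatorname{dist}(x,y)<2\delta$ whenever $x\in R_j$ and $y$ lies on $\gamma_j$,*

*(c) $\gamma_1,\dots,\gamma_n$ can be merged into one geodesic cycle $\gamma$.*

*Proof.* Start with any point $x_1\in\mathbb S^d$. Given $x_1,\dots,x_{j-1}$, consider the continuous function
$$h(x)=\min_{i<j}\operatorname{dist}(x,x_i),$$
which vanishes at $x_1$. If $h<\delta$ everywhere, we stop. Otherwise the intermediate value theorem provides a point $x_j$ with $h(x_j)=\delta$. We then choose $x_j'\in\{x_1,\dots,x_{j-1}\}$ with $\operatorname{dist}(x_j,x_j')=\delta$.

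The points $x_j$ have mutual distances at least $\delta$, so by compactness the process stops with finitely many points $x_1,\dots,x_n$. Since $\delta<\pi$, we have $n\ge2$. We put $x_1'=x_2$, so that $\operatorname{dist}(x_j,x_j')=\delta$ for all $j$.

Let $R_j$ consist of all $x\in\mathbb S^d$ whose nearest point among $x_1,\dots,x_n$ is $x_j$, where ties go to the smallest index. The separation and the stopping rule give, respectively, the two inclusions
$$B(x_j,\delta/2)\subseteq R_j\subseteq B(x_j,\delta).\tag{7}$$
By (1) and (4), the first one implies $L|R_j|\ge L(\delta/2\pi)^d=2\delta$. We may thus write
$$L|R_j|=2k_j\delta+2s_j\qquad\text{with an integer }k_j\ge1\text{ and }0\le s_j<\delta.$$

The cycle $\gamma_j$ starts at $x_j'$ and makes $k_j$ round trips to $x_j$ along the shortest arc. If $s_j>0$, it makes one more trip along the same arc and turns back after the distance $s_j$. This gives (a). Every point of $\gamma_j$ has distance at most $\delta$ from $x_j$, so the second inclusion in (7) gives (b).

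Because $k_j\ge1$, both $x_j$ and $x_j'$ are control points of $\gamma_j$. Suppose that $j\ge2$ and that $\gamma_1,\dots,\gamma_{j-1}$ have been merged. The control points of the merged cycle include $x_1,\dots,x_{j-1}$, hence $x_j'$, so it can be merged with $\gamma_j$. Induction gives (c). $\square$

### 3.4 The inequalities along the cycle

*Proof of Theorem 3.1.* Let $\gamma$ be the cycle of Lemma 3.3. It depends neither on $f$ nor on $p$. By (a), its length is $\sum_jL|R_j|=L$, which proves (ii).

Let $f\in\Pi_t$ and $1\le p<\infty$. By (a) and the mean value theorem for integrals, each $\gamma_j$ contains a point $y_j$ with
$$\int_{\gamma_j}|f|^p=L\,|R_j|\,|f(y_j)|^p.$$
The step function $g=\sum_jf(y_j)\mathbf 1_{R_j}$ therefore satisfies
$$\|g\|_p^p=\sum_{j=1}^n|R_j|\,|f(y_j)|^p=\frac1L\int_\gamma|f|^p=\|f\|_{L^p(\gamma)}^p.$$
By (b), we have $|g-f|\le\operatorname{osc}f$ on all of $\mathbb S^d$. The triangle inequality and Lemma 3.2 now yield
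$$\Big|\,\|f\|_{L^p(\gamma)}-\|f\|_p\Big|\le\|g-f\|_p\le\|\operatorname{osc}f\|_p\le\varepsilon\|f\|_p.$$
This is (3) for $p<\infty$. Since $f$ is continuous, its $L^p$-norms on $\gamma$ and on $\mathbb S^d$ converge to the respective maximum norms as $p\to\infty$. Hence (3) also holds for $p=\infty$. $\square$

*Proof of Theorem 1.1.* Apply Theorem 3.1 with $\varepsilon=\frac12$. This gives $C_d=4\pi\big(8\pi d(d+1)\big)^{d-1}$. $\square$

## References

[1] A. Bondarenko, D. Radchenko, and M. Viazovska, *Well-separated spherical designs*, Constr. Approx. 41 (2015), 93–112.

[2] F. Dai, *Multivariate polynomial inequalities with respect to doubling weights and $A_\infty$ weights*, J. Funct. Anal. 235 (2006), 137–170.

[3] F. Dai and Y. Xu, *Approximation Theory and Harmonic Analysis on Spheres and Balls*, Springer, 2013.

[4] M. Ehler, *Optimal asymptotic bounds for design curves on manifolds*, arXiv:2611.01895 (2026).

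[5] M. Ehler and K. Gröchenig, *$t$-design curves and mobile sampling on the sphere*, Forum Math. Sigma 11 (2023); arXiv:2306.13152.

[6] M. Ehler and K. Gröchenig, *Quantitative constraints for stable sampling on the sphere*, arXiv:2601.04119 (2026).

[7] M. Ehler, K. Gröchenig, and C. Karner, *Geodesic cycles on the sphere: $t$-designs and Marcinkiewicz-Zygmund inequalities*, arXiv:2501.06120 (2025).

[8] F. Filbir, R. Hielscher, T. Jahn, and T. Ullrich, *Marcinkiewicz-Zygmund inequalities for scattered and random data on the $q$-sphere*, Appl. Comput. Harmon. Anal. 71 (2024), 101651.

[9] G. Gigante and P. Leopardi, *Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces*, Discrete Comput. Geom. 57 (2017), 419–430.

[10] K. Gröchenig, *Describing functions: atomic decompositions versus frames*, Monatsh. Math. 112 (1991), 1–42.

[11] H. N. Mhaskar, F. J. Narcowich, and J. D. Ward, *Spherical Marcinkiewicz-Zygmund inequalities and positive quadrature*, Math. Comp. 70 (2001), 1113–1130.

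[12] I. Pesenson, *Bernstein-Nikolskii inequalities and Riesz interpolation formula on compact homogeneous manifolds*, J. Approx. Theory 150 (2008), 175–198; arXiv:1403.4561.

[13] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[14] A. Zygmund, *Trigonometric Series*, Vols. I and II, 3rd ed., Cambridge University Press, 2002.
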